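\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{\bf Maximizing algebraic connectivity when the average degree is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract } Let $\alpha(n,m)$ be the largest algebraic connectivity of a graph with $n$ vertices and $m$ edges, and let $d=2m/n$. A recently proved conjecture of Kolokolnikov determines it for $m=2n-4$. We study it for large $d$, with no regularity assumption. We prove a Moore bound for algebraic connectivity, which shows that the incidence graphs of projective planes, generalized quadrangles and generalized hexagons of large order are the only maximizers for their order and size. Collinearity graphs of generalized quadrangles of order $(q,q^2)$, with $q$ large, are maximizers as well. For every $m$ with $d=n^{\beta+o(1)}$, we show that $d-\alpha(n,m)$ is asymptotic to $\sqrt{3d}$, $\sqrt{2d}$, $\sqrt d$ or $n/d$ when $\beta$ lies in $(\frac15,\frac29)$, $(\frac13,\frac25)$, $(\frac12,\frac23)$ or $(\frac23,0.712)$, respectively. Finally, $d-\alpha(n,m)$ has order $n^{1/3}$ at every dyadic rational edge density below $\frac12$.
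\begin{flushleft}
\textbf{Keywords:} Algebraic connectivity; Moore bound; generalized polygon; Alon--Boppana bound.
\end{flushleft}

\section{Introduction}

The \emph{algebraic connectivity} $\alpha(G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian matrix $L(G)$ \cite{F73}. It is the rate at which the linear consensus dynamics on $G$ converge. A basic problem of network design is therefore to find
\[
\alpha(n,m)=\max\{\alpha(G): |V(G)|=n,\ e(G)=m\},
\]
together with the graphs attaining it, which we call \emph{maximizers}. All graphs here are simple. We write $d=2m/n$ and call $\df(n,m)=d-\alpha(n,m)$ the \emph{deficit}. For a $d$-regular graph, $d-\alpha(G)$ is the second largest adjacency eigenvalue.

The infinite families of maximizers in the literature are, to our knowledge, all built from complete multipartite graphs; see \cite{OFT17}. Kolokolnikov \cite{K15} conjectured that $K_{2,n-2}$ is a maximizer. This was proved by Chi, Wang and Zheng \cite{CWZ26}, and also in \cite{CJKR26,ZLRL26}. Kolokolnikov further observed that regular expanders beat complete bipartite graphs once $d\geq15$, and asked what the maximizers look like for larger average degree.

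For large $d$, much is known if the competition is restricted to regular graphs. Nozaki \cite{N15} and Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV16} proved linear programming bounds that are attained by generalized polygons; see also \cite{EKJS23}. Work of Balla \cite{B21}, Ihringer \cite{I23} and R\"aty, Sudakov and Tomon \cite{RST23} shows that the second eigenvalue is
\begin{equation}\label{eq::brst}
\Omega\bigl(\max\{\min\{\sqrt d,\ n/d\},\ d^{1/3}\}\bigr)\qquad\text{for } d\leq(\tfrac12-\varepsilon)n .
\end{equation}
These four authors, apart from Ihringer, conjectured in \cite{BRST23} that \eqref{eq::brst} is tight for every such $d$. For regular graphs far from every Tur\'an graph, Xu and Zhou \cite{XZ26} proved the bound $\Omega(n^{1/4})$, sharpening a result of Zhang \cite{Z25}; see also \cite{JTY26}.

In this paper all graphs of the given order and size compete. Our first result is a Moore bound. For an integer $k\geq3$ and a real number $q>1$, put
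\[
n_k(q)=2(1+q+\dots+q^{k-1}),\qquad a_k(q)=q+1-2\sqrt q\cos\frac{\pi}{k}.
\]

\begin{thm}\label{thm::moore}
For every $k\geq3$ there is a $q_0$ such that the following holds. If $G$ has average degree $q+1$ with $q\geq q_0$ and has at least $n_k(q)$ vertices, then $\alpha(G)\leq a_k(q)$. Equality holds if and only if $G$ is the incidence graph of a generalized $k$-gon of order $q$.
\end{thm}

Thus, for $k\in\{3,4,6\}$ and every large prime power $q$, the maximizers with $n_k(q)$ vertices and average degree $q+1$ are exactly these incidence graphs. Some lower bound on $q$ is necessary, since $a_6(3)=1$ while $\alpha(K_{2,n-2})=2$. A fourth family of maximizers has diameter two.

\begin{thm}\label{thm::gq}
For every large prime power $q$, the collinearity graph of a generalized quadrangle of order $(q,q^2)$ is a maximizer. Every maximizer of the same order and size is regular.
\end{thm}

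These four families have $d$ of order $n^{1/5}$, $n^{1/3}$, $n^{1/2}$ and $n^{3/4}$. Near each of them there is a polynomial range in which we find the deficit asymptotically for \emph{every} number of edges.

\begin{thm}\label{thm::asymp}
Fix $\beta$, let $n\to\infty$, and let $m=m(n)$ satisfy $d=n^{\beta+o(1)}$. Then
\[
\df(n,m)=(1+o(1))\cdot
\begin{cases}
\sqrt{3d}, & 1/5<\beta<2/9,\\
\sqrt{2d}, & 1/3<\beta<2/5,\\
\sqrt{d}, & 1/2<\beta<2/3,\\
n/d, & 2/3<\beta<0.712.
\end{cases}
\]
\end{thm}

In all these ranges a random regular graph has second eigenvalue $(2+o(1))\sqrt d$ \cite{S23}, so it does not have the optimal deficit. The constant $\sqrt2$ or $\sqrt3$ also shows that the three orders of magnitude in \eqref{eq::brst} hide further transitions.

At constant density $p=d/n$, the examples known to us that attain \eqref{eq::brst} have $p$ close to the reciprocal of an integer \cite{D69,DHJP24}. We attain this order of magnitude on a dense set of densities.

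\begin{thm}\label{thm::dense}
\begin{enumerate}
\item[(i)] If $p\in(0,\frac12)$ is a fixed dyadic rational and $d=pn+O(n^{2/3})$, then $\df(n,m)=\Theta(n^{1/3})$.
\item[(ii)] If $\eta>0$ is fixed and $\eta n\leq d\leq(1-\eta)n$, then $\df(n,m)=O(\sqrt{n/\log n})$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not determine the deficit for all $m$. Lemma \ref{lem::key} gives $\df(n,m)\geq(2\cos\frac\pi k-o(1))\sqrt d$ whenever $0<\beta<2/(2k-3)$, but we have matching constructions only in the stated ranges. The number $0.712$ comes from the known bounds on prime gaps, and would become $3/4$ if the gaps near $x$ were known to be $x^{o(1)}$. The conjecture of \cite{BRST23} is not settled here.
\end{remark}

Several tools come from earlier work. Averaging over non-backtracking walks is the method of Alon, Hoory and Linial \cite{AHL02} for the Moore bound on girth. Test vectors of the kind used in Section \ref{sec::key} appear in the work of Hoory \cite{H05} and Jiang \cite{J19}. Entrywise powers are used as in \cite{B21,I23,BRST23}, and random induced subgraphs as in \cite{RST23}. The quotients in Lemma \ref{lem::quot} follow an idea of F\"uredi \cite{Fu96}. Lemma \ref{lem::cayley} is modelled on the maximal arcs of Denniston \cite{D69} and Mathon \cite{M02}. There are two main new steps. One is a perturbation of the test vectors showing that every irregularity in the degrees strictly lowers the bound. The other is a choice of quadratic forms whose types match the Fourier signs of an arbitrary Boolean function.

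\section{Preliminaries}

\subsection{Notation and terminology}
We write $d_v$ for the degree of $v$ in $G$, and $\vol(B)=\sum_{v\in B}d_v$. The adjacency matrix is $A$, and its second largest eigenvalue is $\mu_2(G)$. The all-one vector and matrix are $\one$ and $J$. The entrywise $r$th power of a matrix $N$ is $N^{\circ r}$. By the Schur product theorem, $N^{\circ r}$ is positive semidefinite whenever $N$ is.

For $a\leq\alpha(G)$, the matrix
\[
M_a=L(G)-a\Bigl(I-\frac1nJ\Bigr)
\]
is positive semidefinite. Its diagonal entries are $d_v-a+a/n$, and its other entries are $a/n-A_{uv}$. Since $\alpha(G)\leq n$, the diagonal shows that
\begin{equation}\label{eq::mindeg}
d_v\geq\alpha(G)-1\qquad\text{for every vertex }v.
\end{equation}
Adding an edge never decreases $\alpha(G)$ \cite{F73}.

\subsection{Some results on polygons, primes and random matrices}
The incidence graph of a \emph{generalized $k$-gon of order $q$} is a $(q+1)$-regular bipartite graph of diameter $k$ and girth $2k$. The following facts can be found in \cite{BCN89,VM98}.

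\begin{lem}\label{lem::polygon}
A $(q+1)$-regular graph is the incidence graph of a generalized $k$-gon if and only if it has $n_k(q)$ vertices and girth at least $2k$. In that case $\mu_2=2\sqrt q\cos(\pi/k)$. For every prime power $q$, such graphs exist for $k=3,4,6$, and a generalized quadrangle of order $(q,q^2)$ exists. The collinearity graph of the latter has $(q+1)(q^3+1)$ vertices, is $(q^3+q)$-regular, and has $\mu_2=q-1$.
\end{lem}

\begin{lem}\label{lem::primes}
Fix $0<\gamma<\frac12$ and $0<\varepsilon<1$, and let $x$ be large.
\begin{enumerate}
\item[(i)] There is a prime in $[x-x^{0.525},x]$.
\item[(ii)] If $t_0=x^{\gamma+o(1)}$, then there are an integer $t\in[(1-\varepsilon)t_0,t_0]$ and a prime $q\in[x+1,(1+\varepsilon)x]$ with $t\mid q-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the theorem of Baker, Harman and Pintz \cite{BHP01}. For (ii), the Bombieri--Vinogradov theorem \cite{Da00} gives
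\[
\sum_{t\leq t_0}\ \max_{y\leq2x}\Bigl|\pi(y;t,1)-\frac{\operatorname{Li}(y)}{\varphi(t)}\Bigr|=O\Bigl(\frac{x}{\log^2x}\Bigr).
\]
If (ii) failed, each $t\in[(1-\varepsilon)t_0,t_0]$ would contribute $\Omega(x/(t\log x))$. The sum would then be $\Omega(x/\log x)$.
\end{proof}

The next lemma combines \cite[Corollary 3.12 and Remark 3.13]{BvH16} with Bernstein's inequality.

\begin{lem}[Bandeira and van Handel]\label{lem::bvh}
Let $W$ be a random symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, have mean zero and lie in $[-1,1]$. Suppose that the variances in each row sum to at most $V$, where $V\geq\log n$. Then, with probability at least $1-n^{-3}$, we have $\|W\|=O(\sqrt V)$ and every row sum of $W$ is $O(\sqrt{V\log n})$ in absolute value.
\end{lem}

\subsection{The main lemmas}
The first lemma supplies the upper bounds on $\alpha(G)$ in Theorem \ref{thm::moore} and in the first three cases of Theorem \ref{thm::asymp}.

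\begin{lem}\label{lem::key}
For every $k\geq3$ there are $q_0$ and $C$ such that the following holds. Let $G$ have average degree $q+1$ with $q\geq q_0$, and let it have $n\geq n_k(q)/\sqrt q$ vertices. If $\alpha(G)\geq a_k(q)$, then $n\leq n_k(q)$ and
\[
\alpha(G)-a_k(q)\leq C\Bigl(\frac{n_k(q)}{n}-1\Bigr).
\]
If moreover $n=n_k(q)$, then $G$ is regular and has girth at least $2k$.
\end{lem}

The second lemma turns a regular graph of about the right density into a graph with prescribed order and size.

\begin{lem}\label{lem::adjust}
Fix $\eta>0$, let $n$ be large, and let $d=2m/n\leq(1-\eta)n$. Let $G_0$ be a $d_0$-regular graph on $n_0\geq n$ vertices with $\mu_2(G_0)\leq\lambda$, where $\lambda\geq0$. If
\[
\max\bigl\{|d-d_0n/n_0|,\ \sqrt d\log n,\ \log^3n\bigr\}\leq K\leq\eta d/9,
\]
then $\df(n,m)\leq\lambda+O(\sqrt K)$, where the implied constant depends only on $\eta$.
\end{lem}

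The last two lemmas provide the regular graphs.

\begin{lem}\label{lem::quot}
Let $k\in\{3,4,6\}$, let $q\geq5$ be a prime, and let $t\mid q-1$. There is a $(q-1)$-regular graph on $2(q-1)q^{k-2}/t$ vertices with $\mu_2\leq2\sqrt q\cos(\pi/k)$.
\end{lem}

\begin{lem}\label{lem::cayley}
Let $j\geq1$, let $p\in[0,1]$ be a multiple of $2^{-j}$, and let $q\geq2^{j+2^j}$ be a power of $2$. There is a regular graph on $q^3$ vertices with $\mu_2\leq2^{j/2}q$ whose degree differs from $pq^3$ by at most $2^{j/2+1}q^2$.
\end{lem}

\section{Proofs of Theorems \ref{thm::moore}--\ref{thm::dense}}

In this section we take Lemmas \ref{lem::key}--\ref{lem::cayley} for granted. They are proved in Sections \ref{sec::key} and \ref{sec::constr}.

\begin{proof}[Proof of Theorem \ref{thm::moore}]
Suppose that $\alpha(G)\geq a_k(q)$. By Lemma \ref{lem::key}, we have $n=n_k(q)$ and $\alpha(G)=a_k(q)$, and $G$ is regular of girth at least $2k$. Lemma \ref{lem::polygon} identifies $G$ and also gives the converse.
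\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::gq}]
Let $n=(q+1)(q^3+1)$, $d=q^3+q$ and $a=q^3+1$. The collinearity graph has algebraic connectivity $a$. Let $G$ have $n$ vertices, average degree $d$ and $\alpha(G)\geq a$. We show that $G$ is regular and $\alpha(G)=a$.

Define $t_v$ by $d_v=d+\frac{q^2}{q+1}(t_v-1)$, so that $\sum_v(t_v-1)=0$. The positive semidefinite matrix $N=(q+1)M_a$ has entry $-q$ on edges, $1$ on non-edges, and $q^2t_v$ on the diagonal. In particular $t_v\geq0$, and
\[
N^{\circ2}=\operatorname{diag}(q^4t_v^2-1)+J+(q^2-1)A,\qquad
N^{\circ3}=\operatorname{diag}(q^6t_v^3-1)+J-(q^3+1)A .
\]
Since $(q^3+1)d=q^6+n-1$, we can write
\[
\frac{(q^3+1)d_v}{q^6}=1+\nu+\nu'(t_v-1),
\]
where $\nu=(n-1)/q^6$, and both $\nu$ and $\nu'$ are $O(q^{-2})$.

Let $B=\{v:t_v>5\}$. For $v\notin B$ put $z_v=w_v=\min\{3,t_v^{-3}\}$, with the value $3$ if $t_v=0$. For $v\in B$ put $z_v=1$ and $w_v=0$. Let $y=\one-z$. The vector $y$ vanishes on $B$, so $y^\T N^{\circ2}y\geq0$ and $y^\T Jy\leq n\|y\|^2$ give $y^\T Ay\geq-O(q^2)\|y\|^2$. Hence
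\[
w^\T Aw\geq z^\T Az-6\vol(B)\geq\sum_vd_v(2z_v-1)-O(q^2)\|y\|^2-6\vol(B).
\]
We insert this and $w^\T Jw\leq n\|w\|^2$ into $q^{-6}w^\T N^{\circ3}w\geq0$. The result is $\sum_v\Gamma_v\geq0$, where
\[
\Gamma_v=
\begin{cases}
z_v^2(t_v^3+\nu)-\bigl(1+\nu+\nu'(t_v-1)\bigr)(2z_v-1)+O(y_v^2/q), & v\notin B,\\
5\bigl(1+\nu+\nu'(t_v-1)\bigr), & v\in B.
\end{cases}
\]
For $v\notin B$ we have $y_v=O(|t_v-1|)$, and so
\[
\Gamma_v=(z_v^2t_v^3-2z_v+1)-\nu'(t_v-1)+O\bigl((t_v-1)^2/q\bigr).
\]
The first bracket equals $9t_v^3-5$ if $t_v\leq3^{-1/3}$, and $1-t_v^{-3}$ otherwise. In both cases it is at most $3(t_v-1)-c(t_v-1)^2$ for an absolute constant $c>0$. Thus, for large $q$,
\[
\Gamma_v\leq(3-\nu')(t_v-1),\quad\text{with strict inequality unless }t_v=1 .
\]
This also holds for $v\in B$, where $t_v-1>4$. The right-hand sides sum to zero, so every $t_v$ equals $1$ and $G$ is regular.

Now $\operatorname{tr}(NN^{\circ2})=\one^\T N^{\circ3}\one=0$. If $\alpha(G)>a$, then $N-\varepsilon(I-J/n)$ is positive semidefinite for some $\varepsilon>0$. This forces $\operatorname{tr}((I-J/n)N^{\circ2})=0$. But $N^{\circ2}$ is positive semidefinite and is not a multiple of $J$, a contradiction.
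\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::asymp}]
The first three ranges are $\frac1{k-1}<\beta<\frac2{2k-3}$ for $k=6,4,3$. Put $t_0=2d^{k-1}/n$. Then $t_0=d^{\gamma+o(1)}$, where $\gamma=k-1-1/\beta\in(0,\frac12)$. Hence $n_k(d-1)/n=o(\sqrt d)$, and Lemma \ref{lem::key} gives
\[
\df(n,m)\geq\Bigl(2\cos\frac\pi k-o(1)\Bigr)\sqrt d .
\]
For the reverse inequality, fix a small $\varepsilon>0$ and take $t$ and $q$ from Lemma \ref{lem::primes}(ii) with $x=d$. The graph of Lemma \ref{lem::quot} has degree $(1+O(\varepsilon))d$, and its order lies between $n$ and $(1+O(\varepsilon))n$. Lemma \ref{lem::adjust} with $K=O(\varepsilon d)$ gives $\df(n,m)\leq(2\cos\frac\pi k+O(\sqrt\varepsilon))\sqrt d$. Now let $\varepsilon\to0$.

It remains to treat $\frac23<\beta<0.712$. Put $r=n/d$, and choose a prime $q\in[r-r^{0.525},r]$. For large $n$ we have $d\leq r^{2.473}$. So the collinearity graph in Lemma \ref{lem::polygon} has at least $n$ vertices, and its ratio of degree to order is $(1+O(r^{-0.475}))/r$. Lemma \ref{lem::adjust} applies with $K=O(dr^{-0.475}+\sqrt d\log n)=o(r^2)$. It gives $\df(n,m)\leq(1+o(1))r$.

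For the lower bound, let $\alpha=\alpha(G)=d-D$ with $D\leq r$. The numbers $c_v=d_v-\alpha+1$ are nonnegative by \eqref{eq::mindeg}, and they sum to $(D+1)n$. Let $H$ be the subgraph induced by the vertices with $c_v\leq d/\log n$, and let $h_v$ denote degrees in $H$. Every other vertex has $d_v\leq(1+\log n)c_v$, so these vertices have total degree $o(dn)$. Hence $\sum_vh_v=(1-o(1))dn$ and $\max_v h_v\leq(1+o(1))d$.

Put $x=d^2/n$. For $v\in V(H)$, test $M_\alpha$ on the vector that equals $x$ at $v$, equals $1$ on the neighbors of $v$ in $H$, and vanishes elsewhere. This gives
\[
0\leq x^2c_v+\sum_{u\in N_H(v)}c_u-2xh_v+\frac\alpha n(x+h_v)^2 .
\]
Summing over $v$ and using $x=o(d)$ and $d^3=xdn$, we obtain $(D+1)(x^2+2d)\geq(1-o(1))xd$. Since $\beta>\frac23$, we have $d=o(x^2)$. Therefore $D\geq(1-o(1))d/x=(1-o(1))r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::dense}]
Let $q$ be the power of $2$ with $n\leq q^3<8n$. For the upper bound in (i), fix $j$ with $2^jp\in\mathbb Z$, and apply Lemmas \ref{lem::cayley} and \ref{lem::adjust} with $K=O(n^{2/3})$. For (ii), choose $j$ with $\frac18\log_2n<2^j\leq\frac14\log_2n$, and let $p$ be a multiple of $2^{-j}$ nearest to $d/n$. The same lemmas apply with $\lambda=O(n^{1/3}\sqrt{\log n})$ and $K=O(n/\log n)$.

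For the lower bound in (i), let $\alpha=\alpha(G)=d-D$ with $D\leq n^{1/3}$, and put $\rho=\alpha/n=p+o(1)$. Define $c_v$ as in the previous proof, and let $S=\{v:c_v\leq R(D+1)\}$ for a constant $R$. At most $n/R$ vertices lie outside $S$, so $2e(G[S])\geq(p-2/R-o(1))n^2$. The $v$th diagonal entry of $M_\alpha$ lies in $[0,c_v]$. Summing the entries of $M_\alpha^{\circ3}$ over $S\times S$ gives
\begin{align*}
0&\leq nR^3(D+1)^3+\rho^3n^2-\bigl(\rho^3+(1-\rho)^3\bigr)\,2e(G[S])\\
&\leq nR^3(D+1)^3-\bigl(p(1-p)(1-2p)-2/R-o(1)\bigr)n^2 .
\end{align*}
Taking $R$ large in terms of $p$, we get $D=\Omega(n^{1/3})$.
\end{proof}

\section{Proof of Lemma \ref{lem::key}}\label{sec::key}

Write $d=q+1$, $a=a_k(q)$, $n_k=n_k(q)$, $\theta=\pi/k$ and $\lambda=d-a=2\sqrt q\cos\theta$. Let $\alpha(G)=a+s$ with $s\geq0$. We use a constant $K\geq54$, which is chosen large in terms of $k$ at the end. The number $q$ is large in terms of $k$ and $K$; in particular $\sqrt d\geq32K$. Implied constants depend on $k$ but not on $K$.

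We begin with the radial shape of the test vectors.

\begin{claim}\label{claim::1}
There are positive numbers $\phi_0,\dots,\phi_{k-2}$, each of order $\Theta(1)$, such that
\[
S_0=\sum_{i=0}^{k-2}\phi_i^2,\qquad S_1=\sum_{i=0}^{k-3}\phi_i\phi_{i+1},\qquad S_2=\sum_{i=0}^{k-2}\phi_iq^{i/2}
\]
satisfy
\begin{equation}\label{eq::identity}
\lambda S_0-\phi_0^2-2\sqrt q\,S_1+\frac{2a}{n_k}S_2^2=0 .
\end{equation}
\end{claim}

\begin{proof}
Let $\psi_i=q^{-i/2}\bigl(\sin(i+1)\theta-q^{-1/2}\sin i\theta\bigr)$. Then
\[
\psi_{-1}=\psi_0,\qquad \psi_k=\psi_{k-1}=-q^{-k/2}\sin\theta,\qquad
(\psi_i-\psi_{i-1})+q(\psi_i-\psi_{i+1})=a\psi_i .
\]
Multiply the recurrence by $q^i$, or by $q^i\psi_i$, and sum over $0\leq i\leq k-1$. This gives
\[
\sum_{i=0}^{k-1}q^i\psi_i=0,\qquad
\sum_{i=0}^{k-2}q^{i+1}(\psi_i-\psi_{i+1})^2=a\sum_{i=0}^{k-1}q^i\psi_i^2 .
\]
Put $\phi_i=q^{i/2}(\psi_i-\psi_{k-1})$. Then $\phi_i=\sin(i+1)\theta+O(q^{-1/2})$ for $0\leq i\leq k-2$, and $\phi_{k-1}=0$. The left side of the second equation is $dS_0-\phi_0^2-2\sqrt qS_1$. By the first equation, its right side is $a(S_0-2S_2^2/n_k)$.
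\end{proof}

Note that $aS_2^2/n_k=\Theta(1)$. Since $n\geq n_k/\sqrt q$, we also have $aS_2^2/n=O(\sqrt d)$.

Next we remove the vertices of high degree. Put $x_v=(d_v-d)/\sqrt d$. Then $\sum_vx_v=0$, and $x_v\geq-3$ by \eqref{eq::mindeg}. Let
\[
B=\{v:x_v>K\},\qquad b=\frac1n\sum_{v\in B}x_v ,
\]
so that $0\leq b\leq3$. Delete $B$, and then repeatedly delete a vertex whose current degree is less than $d/4$. Let $R$ be the set of vertices deleted after $B$, and let $H$ be the graph that remains. Its degrees $h_v$ lie in $[d/4,2d]$. For $v\in V(H)$ put $\ell_v=(d_v-h_v)/d\in[0,2]$. For a function on $V(H)$, let $\E$ denote its mean when $v$ is chosen with probability proportional to $h_v$, and put $\sigma=\E x^2$.

\begin{claim}\label{claim::2}
The graph $H$ is nonempty, $\E\ell\leq16b/K$, and $-20b\leq\E x\leq-b/2+8\sigma/\sqrt d$. If $b=0$, then $H=G$.
\end{claim}

\begin{proof}
We have $\vol(B)=d|B|+\sqrt d\,bn\leq2dbn/K$. Each vertex of $R$ has at least $0.7d$ neighbors deleted before it, and fewer than $d/4$ neighbors at the time of its own deletion. Hence $0.7d|R|\leq\vol(B)+0.25d|R|$, which gives $|R|\leq5bn/K$. The number of deleted edges is at most $\vol(B)+d|R|/4\leq4dbn/K$. In particular $H=G$ if $b=0$, and always $dn/2\leq2e(H)\leq dn$. So each vertex of $H$ is chosen with probability between $1/(4n)$ and $4/n$.

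With sums taken over $V(H)$, we have $\sum\ell_v\leq4bn/K$. This proves the bound on $\E\ell$. Since $-3\leq x_v\leq K$ outside $B$, we also have
\[
-6bn\leq\sum x_v\leq-bn+\frac{15bn}K,\qquad
-\frac{12bn}K\leq\sum\ell_vx_v\leq4bn,\qquad \sum x_v^2\leq4n\sigma .
\]
As $h_v=d(1+x_v/\sqrt d-\ell_v)$, it follows that
\[
-10b\leq\frac1{dn}\sum h_vx_v\leq-b+\frac{27b}K+\frac{4\sigma}{\sqrt d}\leq-\frac b2+\frac{4\sigma}{\sqrt d}.
\]
Multiplying by $dn/(2e(H))\in[1,2]$ completes the proof.
\end{proof}

We measure the irregularity of $G$ by $\Psi=b+\sigma/K$. For $v\in V(H)$ define
\[
y_v=\frac{x_v}{2K},\qquad w_v=1-y_v,\qquad \eta_v=\frac{h_v-1}{q}-1=\frac dq\Bigl(\frac{x_v}{\sqrt d}-\ell_v\Bigr).
\]
Then $|y_v|\leq\frac12$ and $\frac15\leq1+\eta_v\leq2$. The weight $w_v$ will shift the test vectors towards vertices of low degree.

Let $(v_{-1},v_0)$ be a uniformly random directed edge of $H$, and continue it as a non-backtracking random walk $v_1,v_2,\dots$ in $H$. Every pair $(v_{j-1},v_j)$ is again a uniformly random directed edge. Hence every $v_j$ has the distribution used to define $\E$, and we use $\E$ for expectation over the walk too. For $0\leq i\leq k-2$, put
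\[
Z_i=w_{v_i}\prod_{j=0}^{i-1}\sqrt{1+\eta_{v_j}} .
\]

\begin{claim}\label{claim::3}
We have $\E[w^2x]\leq-\Psi/2$. Moreover, each of
\[
\E w^2,\qquad\E[w_{v_{-1}}w_{v_0}],\qquad\E\bigl[w_{v_0}w_{v_1}\sqrt{1+\eta_{v_0}}\,\bigr],\qquad\E Z_i^2
\]
equals $1+O(\Psi/K)$.
\end{claim}

\begin{proof}
Since $x\leq K$ on $H$, we have
\[
w^2x=x-\frac{x^2}{K}+\frac{x^3}{4K^2}\leq x-\frac{3x^2}{4K}.
\]
The first assertion now follows from Claim \ref{claim::2} and $8/\sqrt d\leq1/(4K)$.

Claim \ref{claim::2}, together with $\ell^2\leq2\ell$ and $\sqrt d\geq32K$, also gives
\[
|\E y|+\E y^2+|\E\eta|+\E\eta^2=O\Bigl(\frac bK+\frac\sigma{K^2}\Bigr)=O(\Psi/K).
\]
Each of the four random variables is a smooth function of the $y_{v_j}$ and $\eta_{v_j}$, on a box that does not depend on $K$, and takes the value $1$ at the origin. By Taylor's theorem it equals $1$, plus a linear form with bounded coefficients, plus $O(\sum_j(y_{v_j}^2+\eta_{v_j}^2))$. Taking expectations proves the second assertion.
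\end{proof}

\begin{claim}\label{claim::4}
\begin{align*}
0\leq{}&(\lambda-s)S_0\,\E w^2+\sqrt d\,S_0\,\E[w^2x]-\phi_0^2\,\E[w_{v_{-1}}w_{v_0}]\\
&-2\sqrt q\,S_1\,\E\bigl[w_{v_0}w_{v_1}\sqrt{1+\eta_{v_0}}\,\bigr]+\frac{2(a+s)}nS_2^2\max_i\E Z_i^2 .
\end{align*}
\end{claim}

\begin{proof}
For an edge $e$ of $H$, let $T_e$ be the set of non-backtracking walks $\omega=(v_{-1},v_0,\dots,v_i)$ in $H$ with $\{v_{-1},v_0\}=e$ and $0\leq i\leq k-2$. Make $T_e$ a tree by joining each walk to its one-step extensions, and joining the two walks with $i=0$ to each other. Define
\[
P(\omega)=\prod_{j=0}^{i-1}\frac1{h_{v_j}-1},\qquad F(\omega)=\phi_i\,w_{v_i}\sqrt{P(\omega)},\qquad
f(v)=\Bigl(\sum_{\omega\text{ ending at }v}F(\omega)^2\Bigr)^{1/2}.
\]
Clearly $\sum_vf(v)\leq\sum_\omega F(\omega)$. The tree edges lying over a given edge $uv$ of $H$ form a matching between walks ending at $u$ and walks ending at $v$. So the Cauchy--Schwarz inequality gives $f^\T Af\geq F^\T A(T_e)F$. Therefore
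\begin{equation}\label{eq::tree}
0\leq f^\T M_{a+s}f\leq\sum_{\omega}\bigl(\lambda-s+\sqrt d\,x_{\operatorname{end}(\omega)}\bigr)F(\omega)^2-F^\T A(T_e)F+\frac{a+s}n\Bigl(\sum_\omega F(\omega)\Bigr)^2 .
\end{equation}
We average \eqref{eq::tree} over $e$ and divide by $2$. Note that $P(\omega)$ is the probability of $\omega$ given its first directed edge. So the first sum yields the first two terms of the claim.

If $\omega'$ extends $\omega=(v_{-1},\dots,v_i)$ by one step, then
\[
\sqrt{P(\omega)P(\omega')}=P(\omega')\sqrt{q(1+\eta_{v_i})}.
\]
Hence the term $F^\T A(T_e)F$ yields the third and fourth terms of the claim.

Finally, $F(\omega)=\phi_iq^{i/2}P(\omega)Z_i(\omega)$, and the coefficients $\phi_iq^{i/2}P(\omega)$ sum to $2S_2$ over $T_e$. By Cauchy--Schwarz, the average of $(\sum_\omega F(\omega))^2$ is at most $4S_2^2\max_i\E Z_i^2$. This yields the last term.
\end{proof}

We now combine the claims. In Claim \ref{claim::4}, the coefficient of $s$ is
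\[
-S_0\,\E w^2+O(S_2^2/n)\leq-S_0/4+O(q^{-1/2})\leq-S_0/8 .
\]
Each of the numbers $\lambda S_0$, $\phi_0^2$, $\sqrt qS_1$ and $aS_2^2/n$ is $O(\sqrt d)$. So Claim \ref{claim::3} and \eqref{eq::identity} give
\[
0\leq\frac{2aS_2^2}{n_k}\Bigl(\frac{n_k}n-1\Bigr)-\frac{S_0}8s-\frac{S_0}2\sqrt d\,\Psi+O\Bigl(\frac{\sqrt d\,\Psi}K\Bigr).
\]
For $K$ large in terms of $k$, we conclude that
\begin{equation}\label{eq::final}
\frac{S_0}8s+\frac{S_0}4\sqrt d\,\Psi\leq\frac{2aS_2^2}{n_k}\Bigl(\frac{n_k}n-1\Bigr).
\end{equation}
Thus $n\leq n_k$ and $s\leq C(n_k/n-1)$.

Suppose now that $n=n_k$. Then \eqref{eq::final} gives $s=b=\sigma=0$, so $H=G$ and $G$ is regular. The right side of \eqref{eq::tree} is then twice the left side of \eqref{eq::identity}, which is zero. So equality holds throughout \eqref{eq::tree} for every edge $e$.

Since $F>0$, the equality $\sum f=\sum F$ means that distinct walks of $T_e$ have distinct ends. The equality $f^\T Af=F^\T A(T_e)F$ then means that the vertices within distance $k-2$ of $e$ induce a tree. There are $2q^{k-1}$ vertices outside this tree, and $2q^{k-1}$ edges leave it, all from its leaves. Also $M_af=0$, because $M_a$ is positive semidefinite. At a vertex $z$ outside the tree, this reads
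\[
\sum_{u\sim z}f(u)=\frac an\sum_uf(u).
\]
As $f$ is constant on the leaves, all such $z$ have the same number of neighbors in the tree, and this number must be one.

A cycle of length at most $2k-1$ through $e$ has all but at most one of its vertices in the tree. It would therefore lie in the tree or contain an outside vertex with two neighbors in the tree, and both are impossible. Hence $G$ has girth at least $2k$. \qed

\section{Proofs of Lemmas \ref{lem::adjust}--\ref{lem::cayley}}\label{sec::constr}

\begin{proof}[Proof of Lemma \ref{lem::adjust}]
Call an $n$-vertex graph \emph{$(\mu,\kappa)$-balanced} if all its degrees are within $\kappa$ of $d$, and $x^\T Ax\leq\mu\|x\|^2$ for all $x\perp\one$. Such a graph has algebraic connectivity at least $d-\mu-\kappa$.

Every $n$-vertex induced subgraph of $G_0$ satisfies the second condition with $\mu=\lambda$, since a vector orthogonal to $\one$ stays so when it is extended by zeros. By the Chernoff bound for the hypergeometric distribution, a random such subgraph is $(\lambda,3K)$-balanced with positive probability.

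\begin{claim}\label{claim::5}
Let $\mu\geq0$ and $\log n\leq\kappa\leq\eta d/3$. If there is a $(\mu,\kappa)$-balanced graph, then there is a $(\mu+O(\sqrt\kappa),\,O(\sqrt{\kappa\log n}))$-balanced graph with at most $m$ edges.
\end{claim}

\begin{proof}
Let the given graph have adjacency matrix $A$ and degrees $d_v$. Put $\varepsilon=3\kappa/(\eta d)\leq1$ and $r_v=d-(1-\varepsilon)d_v$, so that $|r_v-\varepsilon d|\leq\kappa$. Let $\bar r$ be the mean of the $r_v$, and define
\[
Y_{uv}=\frac{r_u+r_v-\bar r}{n},\qquad X=(1-\varepsilon)A+Y .
\]
We have $0\leq\varepsilon d-3\kappa\leq nY_{uv}\leq\varepsilon d+3\kappa\leq\varepsilon n$, so the entries of $X$ lie in $[0,1]$. Every row of $X$ sums to $d$. For $x\perp\one$ we have $x^\T Yx=0$, and hence $x^\T Xx\leq\mu\|x\|^2$.

Make each pair $uv$ of distinct vertices an edge with probability $X_{uv}$, independently. The expected adjacency matrix is $X$ with its diagonal removed. The variances in row $v$ sum to at most $\varepsilon d_v+r_v=O(\kappa)$. By Lemma \ref{lem::bvh}, the random graph is balanced with the stated parameters with probability at least $1-n^{-3}$. Its expected number of edges is at most $m$. By Markov's inequality, it has at most $m$ edges with probability at least $1/(m+1)>n^{-3}$. So both events can occur together.
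\end{proof}

Apply Claim \ref{claim::5} first with $\kappa=3K$, and then with $\kappa=O(\sqrt{K\log n})$. We obtain a graph with at most $m$ edges that is $(\lambda+O(\sqrt K),\,O(K^{1/4}\log^{3/4}n))$-balanced. Since $K\geq\log^3n$, its algebraic connectivity is at least $d-\lambda-O(\sqrt K)$. Finally, add edges until there are exactly $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem::quot}]
We use standard facts about Chevalley groups \cite{C72,VM98}. Take the group of type $A_2$, $B_2$ or $G_2$ over $\F_q$, for $k=3,4,6$ respectively, with simple roots $r$ and $s$. Let $U$ be the group of order $q^k$ generated by the positive root groups, and let $U_r,U_s$ be the simple root groups. Let $\mathcal A$ be the bipartite graph on $U/U_r\sqcup U/U_s$ with one edge $\{uU_r,uU_s\}$ for each $u\in U$. It is an induced subgraph of the incidence graph of the associated generalized $k$-gon, its edges being the flags opposite a fixed flag.

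Factoring out the root groups of height at least $3$ maps $U$ onto the Heisenberg group $\F_q^3$, with product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Here $U_r$ maps onto the $x$-axis and $U_s$ onto the $y$-axis. So $y$ and $z$ are constant on a coset $uU_r$, while $x$ takes every value once. On a coset $uU_s$, the coordinate $x$ is constant and $y$ takes every value once; if $x\neq0$, then so does $z$.

Let $\mathcal A'$ be the subgraph induced by the cosets $uU_r$ with $z\neq0$ and the cosets $uU_s$ with $x\neq0$. It is $(q-1)$-regular and has $2(q-1)q^{k-2}$ vertices. By interlacing, $\mu_2(\mathcal A')\leq2\sqrt q\cos(\pi/k)$.

For $g\in\F_q^*$, there is a diagonal automorphism of $U$ that multiplies the parameter of the root group $U_{ir+js}$ by $g^i$. It acts on the Heisenberg quotient by $(x,y,z)\mapsto(gx,y,gz)$. These automorphisms define an action of $\F_q^*$ on $\mathcal A'$ that is free on vertices. Let $\Gamma\leq\F_q^*$ be the subgroup of order $t$.

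Distinct neighbors of a coset $uU_s$ have distinct values of $y$, so they lie in distinct $\Gamma$-orbits. Hence the quotient $\mathcal A'/\Gamma$ has no multiple edges. It has no loops, because $\Gamma$ preserves the two sides. Thus it is a simple $(q-1)$-regular graph of the required order. Its eigenvectors lift to $\Gamma$-invariant eigenvectors of $\mathcal A'$, so $\mu_2(\mathcal A'/\Gamma)\leq\mu_2(\mathcal A')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem::cayley}]
Choose any set $C\subseteq\F_2^j$ of size $p2^j$, and write its indicator function as
\[
\one_C(z)=p+\sum_{\tau\neq0}c_\tau(-1)^{\tau\cdot z}.
\]
Parseval's identity gives $\sum_{\tau\neq0}|c_\tau|\leq2^{j/2}$. Let $\Tr$ be the trace from $\F_q$ to $\F_2$, and put $\chi(t)=(-1)^{\Tr t}$.

Recall that a nondegenerate quadratic form on $\F_q^2$ is of one of two types. An \emph{anisotropic} form takes the value $0$ once and every other value $q+1$ times. A \emph{hyperbolic} form takes the value $0$ exactly $2q-1$ times and every other value $q-1$ times. The form $u_1^2+u_1u_2+gu_2^2$ is nondegenerate, and it is anisotropic if and only if $\Tr g=1$.

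\begin{claim}\label{claim::6}
There are quadratic forms $Q_1,\dots,Q_j$ on $\F_q^2$ such that, for every $\tau\neq0$, the form $Q_\tau=\sum_i\tau_iQ_i$ is anisotropic if $c_\tau>0$ and hyperbolic otherwise.
\end{claim}

\begin{proof}
Regard $\delta_1,\dots,\delta_j$ as variables, and put $\delta_\tau=\sum_i\tau_i\delta_i$. For each nonempty set $\mathcal T$ of nonzero vectors of $\F_2^j$, the polynomial
\[
\sum_{\tau\in\mathcal T}\ \prod_{\tau'\in\mathcal T\setminus\{\tau\}}\delta_{\tau'}
\]
is nonzero. Indeed, for $\tau\in\mathcal T$, all but one of its terms are divisible by $\delta_\tau$. The product of all these polynomials and all $\delta_\tau$ with $\tau\neq0$ has degree less than $2^{j+2^j}\leq q$. So it does not vanish at some point of $\F_q^j$. At this point, the elements $1/\delta_\tau$ are defined and are linearly independent over $\F_2$.

The trace form is nondegenerate. We can therefore choose $g_1,\dots,g_j\in\F_q$ so that $\Tr(g_i/\delta_\tau)=1$ exactly when $c_\tau>0$ and $i$ is the first nonzero coordinate of $\tau$. Put
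\[
Q_i(u)=\delta_i(u_1^2+u_1u_2)+g_iu_2^2 .
\]
Then $Q_\tau=\delta_\tau(u_1^2+u_1u_2+gu_2^2)$ with $g=\sum_i\tau_ig_i/\delta_\tau$. By construction, $\Tr g=1$ if and only if $c_\tau>0$.
\end{proof}

Consider the Cayley graph of the additive group $\F_q\times\F_q^2$ with connection set
\[
\bigl\{(t,tu):\ t\neq0,\ u\in\F_q^2,\ \bigl(\Tr(tQ_1(u)),\dots,\Tr(tQ_j(u))\bigr)\in C\bigr\}.
\]
It is a simple graph, since the characteristic is $2$ and the connection set avoids $0$. Its eigenvalue at the character indexed by $(\zeta,\xi)\in\F_q\times\F_q^2$ is
\begin{equation}\label{eq::eig}
\sum_{t\neq0}\sum_u\chi\bigl(t(\zeta+\xi\cdot u)\bigr)\Bigl(p+\sum_{\tau\neq0}c_\tau\chi(tQ_\tau(u))\Bigr)
=p(qN_0-q^2)+\sum_{\tau\neq0}c_\tau(qN_\tau-q^2).
\end{equation}
Here $N_\tau$ is the number of $u$ with $Q_\tau(u)+\xi\cdot u+\zeta=0$, and $Q_0=0$.

For $\tau\neq0$, the polar form of $Q_\tau$ is nondegenerate, so a translation of $u$ removes the linear term. Hence $qN_\tau-q^2\in\{q,\,q-q^2\}$ if $c_\tau>0$, and $qN_\tau-q^2\in\{-q,\,q^2-q\}$ otherwise. In both cases
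\[
c_\tau(qN_\tau-q^2)\leq|c_\tau|\,q .
\]
If $(\zeta,\xi)\neq0$, then $N_0\leq q$, and so \eqref{eq::eig} is at most $2^{j/2}q$. If $(\zeta,\xi)=0$, then \eqref{eq::eig} is the degree. In that case $N_0=q^2$, so the degree differs from $pq^3$ by at most $(1+2^{j/2})q^2$.
\end{proof}

\section*{Declaration for the use of AI}
This paper, including its proofs, was produced by an AI system. The proofs have not been independently verified.

\end{document}
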